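\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Cb{\overline{\mathbb{C}}}
\def\Ec{\mathcal{E}}
\def\Vc{\mathcal{V}}
\def\eps{\varepsilon}
\def\d{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Regluing and the boundaries of capture components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every type C hyperbolic component of quadratic rational functions with a periodic critical point is bounded by a Jordan curve, and every function on this curve is a regluing of the center.
This removes the assumption on type B components from a theorem of Timorin.
The method works in all degrees: when one captured critical value of a critically finite hyperbolic function is pushed to the Julia set, the functions always converge, and the limit is a semi-hyperbolic regluing.
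\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main results}
Suppose that a critical point of a rational function is captured by a super-attracting cycle: it belongs to the basin, but not to a periodic Fatou component.
Push the critical value towards the boundary of its Fatou component.
Does the function converge?
If it does, can the limit be read off from the function we started with?

Timorin \cite{T} introduced an operation designed to answer the second question.
Its prototype is the map $\sqrt{z^2-1}$, which opens the segment $[-1,1]$ into a hole and closes the hole the other way, producing $[-i,i]$.
A {\em regluing} does this along countably many disjoint arcs at once; see Section \ref{s_def} for the definition.

Fix $k\ge2$, and let $\Vc_k$ be the curve of conjugacy classes of quadratic rational functions with a marked critical point of period $k$.
A function in $\Vc_k$ has {\em type B} if the other critical point is in the immediate basin of the marked cycle.
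It has {\em type C} if that point is in the basin but not in the immediate basin.
The main theorem of \cite{T} says that a function on the boundary of a type C component is a regluing of the center of this component, {\em provided that it is not on the boundary of a type B component}.
The proviso supplies the holomorphic motion on which the proof rests.
It is suggested in \cite{T} that the conclusion holds without it.

The proviso does exclude some functions.
Consider $F_a(z)=a/(z^2+2z)$ with $a>2$, whose critical points are $-1$ and the $2$-periodic point $\infty$.
The positive fixed point cuts $(0,\infty)$ into two intervals, attracted by $F_a^2$ to $0$ and to $\infty$.
The map $F_a^2$ takes $[-1,0]$ monotonically onto $[0,1/(a-2)]$, and $1/(a-2)$ passes through the fixed point at $a=3$.
Thus $F_a$ has type C for $a<3$ and type B for $a>3$, and $F_3$ is on both boundaries.

We remove the proviso and determine the boundary itself.
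Recall that a rational function is {\em semi-hyperbolic} if it has no parabolic cycles and no recurrent critical points in its Julia set.

\begin{theorem}
\label{typeC}
Let $H\subset\Vc_k$ be any type C hyperbolic component, and $h$ its center.
Then the closure of $H$ in $\Vc_k$ is a closed topological disk; in particular, it is compact and $\d H$ is a Jordan curve.
Every $f\in\d H$ is semi-hyperbolic and has the form $\Phi\circ h\circ\Phi^{-1}$, where $\Phi$ is a regluing of countably many disjoint simple paths.
\end{theorem}

Except for the injectivity of the boundary curve, this is not a quadratic phenomenon.
Let $h$ be a critically finite hyperbolic rational function, and $c$ a critical point outside its post-critical set.
Moving the critical value $h(c)$ around its Fatou component gives a family of hyperbolic functions $f_w$, where $w$ runs through the unit disk $\D$ (Section \ref{s_surgery}).

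\begin{theorem}
\label{general}
For every such pair $(h,c)$, of any degree $d$, the map $w\mapsto f_w$ extends to a continuous map from $\overline\D$ to the space of rational functions of degree $d$.
For $|\zeta|=1$, the function $f_\zeta$ is semi-hyperbolic and is obtained from $h$ by an explicit regluing.
\end{theorem}

No assumption is made on how the Fatou components of $h$ touch each other or themselves.

Let us compare this with what is known.
The theorem of \cite{T} was used in \cite{MT} to find arcs of matings on the boundaries of capture components.
The curve $\Vc_2$ has been studied in detail in \cite{AY,T2}.
For polynomials, capture components were described by Roesch \cite{Ro}, X.~Wang \cite{W} and, in any dimension, by Cao, Wang and Yin \cite{CWY}, who showed that their boundaries are spheres consisting of semi-hyperbolic maps.
Laminations of cubic boundary maps are given in \cite{YW}.
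Jordan boundaries are also known for McMullen maps \cite{QRWY} and cubic Newton maps \cite{RWY}.
These works use systems of rays or puzzles specific to the family.
For general rational functions, Cui and Tan \cite{CT} proved the convergence of non-separating pinching deformations.
Their limits are geometrically finite, whereas $f_\zeta$ is not, except for countably many $\zeta$.

Our proof takes place in the dynamical plane of $h$.
The maps that deform $h$ into $f_w$ have unbounded dilatation, but it is confined to the pullbacks of a thin set.
A function that is locally constant on all these pullbacks keeps its Dirichlet energy under any such deformation.
We construct enough functions of this kind by a recursion whose energies satisfy $\Ec_n\le C+\Ec_{n-1}/2$.
The sums of squared oscillations that appear in it are in the spirit of Schramm's transboundary extremal length \cite{S}.
Controlling distortion with nested pullbacks of disks is an idea present in \cite{CT}, and Moore's theorem is also the topological tool of \cite{T}.

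Section \ref{s_stars} contains the definitions and a precise form of Theorem \ref{general}.
We prove it in Section \ref{s_proof}, assuming two estimates, and deduce Theorem \ref{typeC} in Section \ref{s_typeC}.
The estimates are proved in Section \ref{s_flat}.

\section{Regluing of stars}
\label{s_stars}

{\footnotesize
We define regluing in a form suited to multiple critical points, construct the functions $f_w$, and identify the set to be reglued.
}

\subsection{Definition}
\label{s_def}
A {\em star} consists of simple paths $a_1,\dots,a_m:[0,1]\to\Cb$, $m\ge2$, that have a common starting point and are otherwise disjoint.
The paths are its {\em legs}, the common point is its {\em center}, and the points $a_i(1)$ are its {\em tips}.
If the legs are numbered cyclically, the $i$-th {\em sector} is the side of the star between $a_i$ and $a_{i+1}$.

Consider two families of disjoint stars in one-to-one correspondence, with unions $S$ and $S^*$.
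A homeomorphism $\Phi:\Cb-S\to\Cb-S^*$ is a {\em regluing} if every star $(a_i)$ of the first family and the corresponding star $(a_i^*)$ satisfy:
\begin{itemize}
\item[(R1)] $\Phi(z)\to a_i^*(1-t)$ as $z$ tends to $a_i(t)$ or $a_{i+1}(t)$, $t<1$, from the $i$-th sector;
\item[(R2)] $\Phi(z)$ tends to the center of $(a_i^*)$ as $z$ tends to a tip of $(a_i)$.
\end{itemize}
The model is $\sqrt[m]{z^m-1}$.
For $m=2$, this is a regluing in the sense of \cite{T}.
The $\alpha$-path of \cite{T} takes a point $(t_1,t_2)$ of the unit circle to $a_1(t_1^2)$ or $a_2(t_1^2)$, according to the sign of $t_1$.
The $\beta$-path takes it to $a_1^*(t_2^2)$ or $a_2^*(t_2^2)$, according to the sign of $t_2$.

\subsection{Moving a critical value}
\label{s_surgery}
From now on, $h$ is a critically finite hyperbolic rational function of degree $d$, with Julia set $J$.
We write $P$ for the union of the forward orbits of its critical values, and fix a critical point $c\notin P$ of local degree $m$.

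The following facts are standard \cite{Mi}.
The set $J$ has zero area.
Each Fatou component $U$ is simply connected and contains exactly one point with finite orbit.
A Riemann map $\gamma_U:\D\to U$ taking $0$ to this point extends continuously to $\overline\D$, and $h$ has the form $z\mapsto\lambda z^q$ in these coordinates.
By a {\em ray} we mean the image of a closed radius under $\gamma_U$.

Let $W$ be the Fatou component of $c$, and $V=h(W)$.
Since $c\notin P$, the component $W$ is disjoint from $P$ and is not periodic.
Choose the coordinate on $\Cb$ so that $\infty$ is a periodic critical point and its Fatou component $\Omega$ contains $0$ and $1$.

We use the usual surgery for parameterizing capture components (cf. \cite{Re,MP}).
Given $w\in\D$, take a compactly supported diffeomorphism $\psi$ of $V$ with $\psi(h(c))=\gamma_V(w)$.
Set $g=\psi\circ h$ on $W$, and $g=h$ elsewhere.
An orbit of $g$ visits $W$ at most once.
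Let $\mu$ be the Beltrami coefficient of $g$ on $W$, its pullback under $h^n$ on $h^{-n}(W)$, and zero on the rest of the sphere.
It is $g$-invariant, and $\|\mu\|_\infty<1$.
If $\chi$ is the quasiconformal homeomorphism with coefficient $\mu$ fixing $0,1,\infty$, then
$$
f_w=\chi\circ g\circ\chi^{-1}
$$
is a hyperbolic rational function of degree $d$.

\begin{lemma}
The function $f_w$ does not depend on $\psi$, and it depends continuously on $w\in\D$.
\end{lemma}

\begin{proof}
Let $\psi'$ be another choice, giving $g'$, $\mu'$, $\chi'$.
The map $\psi^{-1}\circ\psi'$ fixes $h(c)$, so it lifts under $h$ to a compactly supported quasiconformal homeomorphism of $W$.
Lift it further to all components of all $h^{-n}(W)$, which are mapped univalently onto $W$, and extend by the identity.
The resulting map $\Lambda$ is a pointwise limit of uniformly quasiconformal homeomorphisms equal to the identity on $\Omega$, so it is quasiconformal.
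We have $g\circ\Lambda=\Lambda\circ g'$ and $\Lambda^*\mu=\mu'$.
Hence $\chi'=\chi\circ\Lambda$, and the two rational functions coincide.
Locally in $w$, we can choose $\psi$ with a fixed support and continuous in the $C^1$ topology.
Then $\mu$, $\chi$ and $f_w$ vary continuously.
\end{proof}

\subsection{Non-recurrence}
Fix $\zeta\in\d\D$.
Let $R=\gamma_V([0,\zeta])$, a ray with endpoint $x=\gamma_V(\zeta)$.
There are $m$ rays $a_1,\dots,a_m$ of $W$ mapped onto $R$; we parameterize them by $h(a_i(t))=\gamma_V(t\zeta)$.
Their endpoints are distinct, because $h$ is locally injective near $J$.
Thus they form a star $\ell$ with center $c$.
Let $Q$ be the closure of $\bigcup_{n\ge1}h^n(\ell)$.

\begin{proposition}
\label{nonrec}
No point $p\in\d W$ belongs to the closure of $\{h^n(p)\ |\ n\ge1\}$.
Consequently, $Q\cap\ell=\emptyset$.
\end{proposition}

\begin{proof}
The set $Y=\bigcup_{n\ge1}h^n(W)$ is a finite union of Fatou components different from $W$.
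Take round disks $\Delta\Subset\Delta'$ around $p$ with $\Delta'\cap P=\emptyset$.
The maps $\gamma_U$ are uniformly continuous, so $Y$ is covered by finitely many connected subsets of diameter less than $\dist(\Delta,\d\Delta')$.
Therefore only finitely many components of $Y\cap\Delta'$ meet $\Delta$.

Suppose that $p$ is in the closure of its forward orbit.
We construct times $0=t_0<t_1<\dots$ and branches $b_i$ of $h^{-t_i}$ on $\Delta'$ such that $p\in b_i(\Delta)$ and $h^{t_{i+1}-t_i}\circ b_{i+1}=b_i$.
Given $b_i$, choose $n\ge1$ with $h^n(p)\in b_i(\Delta)$, set $t_{i+1}=t_i+n$, and let $b_{i+1}$ be the branch taking $h^{t_{i+1}}(p)$ to $p$.

For each $i\ge1$, there is $z_i\in\Delta$ with $b_i(z_i)\in W$, and then $z_i\in Y$.
Two of these points, $z_i$ and $z_{i'}$ with $i<i'$, lie in one component $G$ of $Y\cap\Delta'$.
The sets $b_i(G)$ and $b_{i'}(G)$ are connected subsets of the Fatou set meeting $W$, so they lie in $W$.
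An iterate of $h$ maps the second onto the first.
Thus $W$ is periodic, a contradiction.

Finally, $Q$ is a union of rays contained in $\overline Y$, and $Q\cap J$ is the closure of the orbit of $x$.
So $Q$ misses $W$.
It also misses the tips of $\ell$, since each of them is mapped to $x$.
\end{proof}

\subsection{Restatement of Theorem \ref{general}}
Fix a Jordan domain $D_0\supset\ell$ whose closure is disjoint from $P\cup Q$.
A {\em branch} will mean a univalent map $b:D_0\to\C$ with $h^n\circ b=id$ for some $n=n(b)\ge0$.
Since $D_0\cap Q=\emptyset$, we have
\begin{equation}
\label{avoid}
b(D_0)\cap h^{-i}(\ell)=\emptyset\qquad\text{for }0\le i<n(b).
\end{equation}
It follows that the stars $b(\ell)$ are pairwise disjoint.
Set
$$
S=\bigcup_b b(\ell)=\bigcup_{n\ge0}h^{-n}(\ell),\qquad X=\Cb-S.
$$
Then $h(X)\subseteq X$, and $X$ contains $P$, $Q$, $V$ and the periodic Fatou components.
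It also contains every critical point other than $c$, because $c\notin P$.
Each Fatou component meets at most one star, so $X-J$ is open.

\begin{theorem}
\label{precise}
As $w\to\zeta$ in $\D$, the functions $f_w$ converge uniformly to a rational function $f$.
It is semi-hyperbolic and has exactly one critical point $c^*$ in its Julia set.
There is a regluing $\Phi$ of the stars $b(\ell)$, conformal on $X-J$, such that
$$
f\circ\Phi=\Phi\circ h\quad\text{on }X,\qquad f(c^*)=\Phi(x).
$$
\end{theorem}

A continuous map on $\D$ that has a limit at every point of $\d\D$ extends continuously to $\overline\D$.
So Theorem \ref{precise} implies Theorem \ref{general}.

\section{The proof of Theorem \ref{precise}}
\label{s_proof}

{\footnotesize
We show that every sequence $w_j\to\zeta$ has a subsequence along which $f_{w_j}$ converges to a regluing of $h$.
Rigidity then shows that the limit is always the same.
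}

\subsection{Two estimates}
Let $w_j\to\zeta$.
Choose $\psi_j$ so that its support, in the coordinate $\gamma_V^{-1}$, lies within distance $1/j$ of the segment $[0,w_j]$.
Write $g_j$, $\mu_j$, $\chi_j$, $f_j$ for the corresponding objects.
For every neighborhood $N$ of $\ell$ and all large $j$,
\begin{equation}
\label{support}
g_j=h\ \text{ outside }N,\qquad \mu_j=0\ \text{ outside }\bigcup_{n\ge0}h^{-n}(N).
\end{equation}
By a {\em class} we mean a star $b(\ell)$ or a single point of $X$.
The following two statements refer to the spherical metric, and will be proved in Section \ref{s_flat}.

\begin{proposition}
\label{equi}
For every $z\in X$ and $\eps>0$, there is a neighborhood $O$ of $z$ in $\Cb$ such that $\limsup\diam\chi_j(O)<\eps$.
\end{proposition}

\begin{proposition}
\label{sep}
Any two distinct classes have neighborhoods $O$ and $O'$ such that $\liminf\dist(\chi_j(O),\chi_j(O'))>0$.
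\end{proposition}

\subsection{The limit map}
Pass to a subsequence along which the graphs of $\chi_j$ converge in the Hausdorff metric to a compact set $\Gamma\subset\Cb\times\Cb$.
It projects onto both factors.
For $A\subset\Cb$, let $A^*$ be the set of $y$ such that $(z,y)\in\Gamma$ for some $z\in A$.
By Proposition \ref{sep}, the sets $A^*$, where $A$ runs through the classes, form a partition of the sphere.
By Proposition \ref{equi}, for $z\in X$ the set $\{z\}^*$ is a single point $\Phi(z)$.
Since $\Gamma$ is compact, $\Phi$ is a homeomorphism from $X$ onto $\Cb-S^*$, and $\chi_j(z_j)\to\Phi(z)$ whenever $z_j\to z\in X$.
On any compact subset of $X-J$, the maps $\chi_j$ are eventually conformal.
Hence $\Phi$ is conformal on $X-J$.

Along a further subsequence, $f_j$ converges locally uniformly outside a finite set to a rational function $f$ of degree at most $d$.
The convergence is uniform on $\Cb$ if the degree equals $d$.
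By \eqref{support}, the identity $f_j\circ\chi_j=\chi_j\circ g_j$ gives $f\circ\Phi=\Phi\circ h$ at all but finitely many points of $X$.
In particular, $f$ is not constant.
A generic point $y\in\Omega$ has $d$ distinct $h$-preimages, all in $X$, so $\Phi(y)$ has $d$ distinct $f$-preimages.
Therefore $\deg f=d$, the convergence is uniform, and $f\circ\Phi=\Phi\circ h$ on all of $X$.

We may assume that $\chi_j(c)$ converges to a point $c^*\in\ell^*$.
This is a critical point of $f$ of local degree at least $m$, and
$$
f(c^*)=\lim\chi_j(\gamma_V(w_j))=\Phi(x).
$$
For every critical point $c'\ne c$ of $h$, the point $\Phi(c')$ is critical for $f$, with the same local degree.
By the Riemann--Hurwitz formula, $f$ has no other critical points.

\subsection{Behavior near the stars}

\begin{lemma}
\label{tips}
As $z\in X$ tends to a tip $p$ of $\ell$, we have $\Phi(z)\to c^*$.
\end{lemma}

\begin{proof}
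Let $\eps>0$.
Take a Jordan neighborhood $\Delta$ of $x$, disjoint from $P$, such that $\Delta\cap R$ is a subarc of $R$ and $\Delta-R$ is connected.
By Proposition \ref{equi}, we can make it so small that, for large $j$, the set $\chi_j(\Delta)$ lies within distance $\eps$ of $\Phi(x)$.
Let $\Delta_p$ be the component of $h^{-1}(\Delta)$ containing $p$.
Then $\Delta_p-\ell=\Delta_p-h^{-1}(R)$ is connected.

Let $G=\gamma_V(\{s\in\D\ |\ |s-\zeta|<\delta\})$, where $\delta$ is so small that $G\subset\Delta$.
For large $j$, the domain $G$ contains $g_j(c)$.
Since $g_j:W\to V$ is totally ramified at $c$, the set $W\cap g_j^{-1}(G)$ is connected and contains $c$.

Join a given point $z\in X\cap\Delta_p$, by a path in $\Delta_p-\ell$, to a point of $W\cap h^{-1}(G)$.
For large $j$, we have $g_j=h$ on this path.
So $z$ and $c$ lie in one component of $g_j^{-1}(\Delta)$.
Hence $\chi_j(z)$ and $\chi_j(c)$ lie in one component of the $f$-preimage of the $2\eps$-disk around $\Phi(x)$.
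The diameters of these components tend to $0$ with $\eps$.
It remains to let $j\to\infty$.
\end{proof}

\begin{lemma}
\label{legs}
The set $\ell^*$ is a star with center $c^*$, and $\Phi$ satisfies {\rm(R1)} and {\rm(R2)} along $\ell$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_m$ be the components of $W-\ell$, and choose $z_i\in W_i$.
The map $\chi_j$ is conformal on $V$.
The covering $f_j:\chi_j(W)\to\chi_j(V)$ is unramified over $\chi_j(V_j)$, where $V_j=\gamma_V(|w_j|\D)$.
So for large $j$ there are holomorphic maps $\sigma_{i,j}:V_j\to\chi_j(W)$ such that $f_j\circ\sigma_{i,j}=\chi_j$, and $\sigma_{i,j}\circ h=\chi_j$ on a fixed neighborhood of $z_i$.
They omit $0,1,\infty$.
By Montel's theorem and analytic continuation, we obtain holomorphic maps $\sigma_i:V\to\Cb$ with
$$
f\circ\sigma_i=\Phi\ \text{ on }V,\qquad \sigma_i\circ h=\Phi\ \text{ on }W_i.
$$
Since $\Phi$ is conformal on $V$, each $\sigma_i$ is injective, and two of these lifts either coincide or have disjoint images.
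They cannot coincide, because $\Phi$ is injective.
Their images do not contain $c^*$, because $f(c^*)=\Phi(x)\notin\Phi(V)$.

Set $a_i^*(1-t)=\sigma_i(\gamma_V(t\zeta))$ for $t<1$, and $a_i^*(0)=c^*$.
Then (R1) holds, and (R2) is Lemma \ref{tips}.
Together they show that $a_i^*$ is continuous at $0$.
Thus the paths $a_i^*$ form a star $L$, and $L\subseteq\ell^*$ since $\Gamma$ is closed.

To prove that $\ell^*\subseteq L$, note that if $z_j$ tends to a point of $\ell$, then $g_j(z_j)$ accumulates only on $R$.
Hence $f(\ell^*)\subseteq\Phi(R)$.
A point $y\in R$ has $d-m$ preimages under $h$ outside $\ell$, counted with multiplicity.
They lie in $X$, and $\Phi$ takes them to $d-m$ preimages of $\Phi(y)$ under $f$, again with multiplicity.
The remaining $m$ preimages are in $L$.
So $f^{-1}(\Phi(R))\subseteq L\cup\Phi(X)$, while $\ell^*$ is disjoint from $\Phi(X)$.
\end{proof}

\begin{lemma}
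\label{pull}
For every branch $b$, there is a univalent branch $b^*$ of $f^{-n(b)}$ on a neighborhood of $\ell^*$ such that $b(\ell)^*=b^*(\ell^*)$, and $\Phi\circ b=b^*\circ\Phi$ at all points of $X$ close to $\ell$.
\end{lemma}

\begin{proof}
Set $n=n(b)$, and take a Jordan domain $D$ with $\ell\subset D\Subset D_0$.
By \eqref{avoid} and \eqref{support}, we have $g_j^n=h^n$ on $b(D)$ for large $j$.
So $b_j=\chi_j\circ b\circ\chi_j^{-1}$ is a univalent branch of $f_j^{-n}$ on $\chi_j(D)$.
The compact sets $\ell^*$ and $(\Cb-D)^*$ are disjoint.
Hence some Jordan neighborhood $D^*$ of $\ell^*$ lies in $\chi_j(D)$ for all large $j$.
The maps $b_j$ omit a fixed neighborhood of $\infty$, so a subsequence converges on $D^*$ to a branch $b^*$ of $f^{-n}$.
Both claims follow by passing to the limit in $\chi_j\circ b=b_j\circ\chi_j$.
Note that $b(X\cap D)\subset X$ by \eqref{avoid}.
\end{proof}

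Lemmas \ref{legs} and \ref{pull} show that $\Phi$ is a regluing.

\subsection{Semi-hyperbolicity}
The map $\Phi$ takes the super-attracting cycles of $h$ to super-attracting cycles of $f$.
Their basins contain $\Phi(V)$ and all critical points of $f$ except possibly $c^*$.
The orbit of $f(c^*)=\Phi(x)$ stays in the compact set $\Phi(Q\cap J)$, which contains neither $c^*$ nor a point of these cycles.
Thus $c^*$ is not recurrent.
Moreover, $\Phi(x)$ is in the closure of a basin but not in the basin, so $c^*$ is in the Julia set.
No critical point is left for a parabolic or another attracting cycle.
Therefore $f$ is semi-hyperbolic.

We will use Ma\~n\'e's theorem \cite{Ma,ST} in the following form.
A semi-hyperbolic function $f$ has no rotation domains.
Every point of its Julia set is the center of a disk $U$ such that the components of $f^{-n}(U)$ are simply connected, are mapped onto $U$ with uniformly bounded degree, and have diameters tending to $0$ as $n\to\infty$.
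In particular, the Fatou set of our function $f$ is the union of the basins above.

\subsection{Uniqueness of the limit}
The next statement is a special case of the rigidity results of Przytycki and Rohde \cite{PR} and Ha\"\i ssinsky \cite{Ha}.
We recall the argument.

\begin{lemma}
\label{rigid}
Let $f$ and $\tilde f$ be semi-hyperbolic functions with nonempty Fatou sets.
A topological conjugacy $\Theta$ between them that is conformal on the Fatou set is a M\"obius transformation.
\end{lemma}

\begin{proof}
We may assume that $\infty$ is in both Fatou sets.
Cover the Julia set of $f$ by finitely many disks $U'\Subset U$, with $U$ as in Ma\~n\'e's theorem.
For $y$ in the Julia set, some $U'$ contains $f^n(y)$ for infinitely many $n$.
For these $n$, let $U_n\ni y$ be the component of $f^{-n}(U)$.
Let $\tau_n$ and $\tilde\tau_n$ be Riemann maps of $U_n$ and $\Theta(U_n)$ taking $0$ to $y$ and to $\Theta(y)$.
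The maps $f^n\circ\tau_n$ and $\tilde f^n\circ\tilde\tau_n$ are proper and have bounded degree.
Such maps do not increase hyperbolic distances.
Conversely, the hyperbolic diameter of a connected set is bounded in terms of that of its image, by a quantity tending to $0$ with the latter \cite{ST}.

It follows that the maps $\tilde\tau_n^{-1}\circ\Theta\circ\tau_n$ and their inverses are equicontinuous at $0$, and send each compact subset of $\D$ into a compact subset, uniformly in $n$ and $y$.
By the Koebe theorem, the ratio of the maximum to the minimum of $|\Theta(z)-\Theta(y)|$ over the circle $|z-y|=|\tau_n'(0)|/8$ is uniformly bounded.
The radii of these circles tend to $0$.
By a theorem of Heinonen and Koskela \cite{HK}, a homeomorphism for which the lower limit of this ratio is uniformly bounded at all points is quasiconformal.
So $\Theta$ is quasiconformal.

Also, $U$ contains a disk lying in the Fatou set.
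Its preimage under $f^n\circ\tau_n$ contains a hyperbolic disk of definite radius at bounded distance from $0$.
Hence $y$ is not a density point of the Julia set.
Thus the Julia set has zero area, and $\Theta$ is conformal.
\end{proof}

Suppose that two sequences tending to $\zeta$ produce the pairs $(f,\Phi)$ and $(\tilde f,\tilde\Phi)$.
Define a bijection $\Theta$ of the sphere to be $\tilde\Phi\circ\Phi^{-1}$ on $\Phi(X)$, and to match the parameterized legs of corresponding stars.
Every sequence $z_n\in X$ has a subsequence that converges either to a point of $X$, or to a tip, or to another point of a star from one sector.
In each case, by continuity, (R2) or (R1), the pairs $(\Phi(z_n),\tilde\Phi(z_n))$ converge to a point of the graph of $\Theta$.
As $\Phi(X)$ is dense, the graph of $\Theta$ is the closure of the graph of $\tilde\Phi\circ\Phi^{-1}$.
Therefore $\Theta$ is a homeomorphism, and it conjugates $f$ to $\tilde f$.

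The map $\Theta$ is conformal near the super-attracting cycles, hence on the whole Fatou set.
It fixes $0,1,\infty$, so it is the identity by Lemma \ref{rigid}.
Thus $f=\tilde f$.
This proves Theorem \ref{precise}, granted Propositions \ref{equi} and \ref{sep}.

\section{Boundary points of type C components}
\label{s_typeC}

{\footnotesize
We return to quadratic functions and show that different angles give different boundary points.
}

\subsection{The proof of Theorem \ref{typeC}}
The component $H$ is a connected Riemann surface containing a critically finite function $h$, its center \cite{Re,Re2}.
The free critical point $c$ is not in the post-critical set of $h$, so Theorem \ref{precise} applies.
We obtain a continuous map $w\mapsto[f_w]$ from $\overline\D$ to $\Vc_k$.
It takes $\D$ into $H$, and $\d\D$ to non-hyperbolic classes.
Let us show that it is injective.

Let $\gamma_\Omega$ be the B\"ottcher parameterization, so that $h^k(\gamma_\Omega(z))=\gamma_\Omega(z^2)$.
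Such a parameterization is unique in local degree $2$.
Let $l$ be minimal with $h^l(W)=\Omega$, and choose $\gamma_V$ so that $h^{l-1}\circ\gamma_V=\gamma_\Omega$.
For $w\in\D$, the $l$-th image of the free critical point of $f_w$ is $\chi(\gamma_\Omega(w))$.
Its B\"ottcher coordinate is $w$, so the class $[f_w]$ determines $w$.

Now let $\zeta,\zeta'\in\d\D$, with regluings $\Phi$ and $\Phi'$.
Suppose that a M\"obius map $A$ conjugates $f_\zeta$ to $f_{\zeta'}$, respecting the marking.
Uniqueness of the B\"ottcher parameterization gives $A\circ\Phi=\Phi'$ on $\Omega$.
Comparing the $l$-th images of the free critical points, we obtain
$$
A\circ\Phi(\gamma_\Omega(\zeta))=\Phi'(\gamma_\Omega(\zeta'))
=\lim_{t\to1}\Phi'(\gamma_\Omega(t\zeta'))
=\lim_{t\to1}A\circ\Phi(\gamma_\Omega(t\zeta')).
$$
Since $\Phi$ is a homeomorphism onto its image, $\gamma_\Omega(\zeta)=\gamma_\Omega(\zeta')$.
A theorem of Pilgrim \cite{P} says that all Fatou components of a critically finite rational function with exactly two critical points are Jordan domains, unless the function is conjugate to a polynomial.
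As $h$ has no fixed critical point, this applies to $\Omega$.
Hence $\zeta=\zeta'$.

The image of $\D$ is open in $H$ by invariance of domain.
It is closed in $H$, because $\overline\D$ is compact and the image of $\d\D$ misses $H$.
So it equals $H$, and $w\mapsto[f_w]$ is a homeomorphism from $\overline\D$ onto $\overline H$.
In particular, every point of $\d H$ is represented by some $f_\zeta$ with $|\zeta|=1$.
The remaining claims are contained in Theorem \ref{precise}.
\qed

\subsection{Some questions}
Two natural problems are left open here.
The first is to describe the whole boundary of a type B component, and not only the points that it shares with type C boundaries.
There the critical value moves in a periodic Fatou component, and Proposition \ref{nonrec} fails.
The second is to move several captured critical values at once.
Stars of different critical points may then share tips and form loops.
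Is this the only obstruction to compactness?

\section{Existence of flat functions}
\label{s_flat}

{\footnotesize
We prove Propositions \ref{equi} and \ref{sep}.
The tool is a supply of functions of bounded energy whose gradients vanish wherever the maps $\chi_j$ fail to be conformal.
Nothing from Sections \ref{s_proof} and \ref{s_typeC} is used except \eqref{support}.
}

\subsection{Energy and distortion}
Write $\Ec(u)=\int|\nabla u|^2$ for the Dirichlet energy of a real function on the sphere.
It is conformally invariant.
We use the classical Teichm\"uller--Loewner estimate (see e.g. \cite[Ch.~8]{He}).
There is a function $\kappa:(0,\infty)\to(0,\infty)$ with $\kappa(M)\to0$ as $M\to0$ and with the following property.
If $A_0,A_1\subset\Cb$ are continua, and a continuous function $u\in W^{1,2}$ satisfies
\begin{equation}
\label{test}
u\le0\text{ on }A_0,\qquad u\ge1\text{ on }A_1,\qquad \Ec(u)\le M,
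\end{equation}
then, in the spherical metric,
\begin{equation}
\label{loewner}
\min(\diam A_0,\diam A_1)\le\kappa(M)\dist(A_0,A_1).
\end{equation}

Let $N\subset D_0$ be a compact neighborhood of $\ell$.
Call a Lipschitz function {\em $(N,n)$-flat} if its gradient vanishes almost everywhere on $N_n=\bigcup_{i=0}^nh^{-i}(N)$.
Call continua $A_0$, $A_1$ {\em $M$-separated} if there is $N$ such that, for every $n$, some $(N,n)$-flat function satisfies \eqref{test}.

\begin{lemma}
\label{transfer}
If $A_0$ and $A_1$ are $M$-separated, then $\chi_j(A_0)$ and $\chi_j(A_1)$ satisfy \eqref{loewner} for all large $j$.
\end{lemma}

\begin{proof}
Fix $j$ for which \eqref{support} holds.
Let $\chi_{j,n}$ be the quasiconformal homeomorphism fixing $0,1,\infty$ whose coefficient is $\mu_j$ on $N_n$ and zero elsewhere.
If $u$ is $(N,n)$-flat, then at almost every point either this coefficient or $\nabla u$ vanishes.
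Hence $\Ec(u\circ\chi_{j,n}^{-1})=\Ec(u)$, and \eqref{loewner} holds for $\chi_{j,n}(A_0)$ and $\chi_{j,n}(A_1)$.
As $n\to\infty$, the coefficients converge pointwise to $\mu_j$, so $\chi_{j,n}\to\chi_j$ uniformly.
\end{proof}

\subsection{Oscillation on pullbacks}
Consider Jordan domains $\ell\subset D\Subset D'\Subset D_0$.
In this subsection, distances and areas are Euclidean.
All sets $b(D_0)$ lie in one bounded subset of $\C$, since the cycle of $\infty$ has a forward invariant neighborhood disjoint from $D_0$.
Take a round disk $B\subset D\cap W$.
The sets $b(B)$ are pairwise disjoint, because $W$ is not periodic.
Set $\delta_b=\diam b(D)$.
By the Koebe theorem, there is $C$, independent of $b$, such that
\begin{equation}
\label{koebe}
\delta_b^2\le C\area b(B),\qquad \delta_b\le C\dist(z,b(D))\quad\text{for }z\in\C-b(D').
\end{equation}
In particular, $\sum_b\delta_b^2<\infty$.

For a continuous function $\phi$, let $\phi_b^-$ and $\phi_b^+$ be its infimum and supremum on $b(D)$.
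Set
$$
\osc_b\phi=\phi_b^+-\phi_b^-,\qquad \Sigma(\phi)=\sum_{n(b)\ge1}(\osc_b\phi)^2.
$$

\begin{lemma}
\label{log}
Suppose that $z_0\in\C$ and $h^n(z_0)\notin D'$ for all $n\ge1$.
For every $\eps>0$, there is a Lipschitz function $\phi:\Cb\to[0,1]$, equal to $1$ near $z_0$ and to $0$ outside the $\eps$-disk around $z_0$, such that $\Ec(\phi)+\Sigma(\phi)<\eps$.
\end{lemma}

\begin{proof}
Let $\phi$ be the function $T^{-1}\log(\eps/|z-z_0|)$, truncated to the range $[0,1]$.
Then $\Ec(\phi)=2\pi/T$.
For $n(b)\ge1$, set $r_b=\dist(z_0,b(D))$.
Since $z_0\notin b(D')$, we have $\delta_b\le Cr_b$, and by \eqref{koebe}
$$
(\osc_b\phi)^2\le\frac{\delta_b^2}{T^2r_b^2}\le\frac{C(1+C)^2}{T^2}\int_{b(B)}\frac{d\area}{|z-z_0|^2}.
$$
If $\osc_b\phi\ne0$, then $b(D)$ meets the annulus $\eps e^{-T}\le|z-z_0|\le\eps$.
In that case $b(B)$ lies in the annulus $\eps e^{-T}/(1+C)\le|z-z_0|\le(1+C)\eps$.
The sets $b(B)$ being disjoint, we obtain $\Sigma(\phi)=O(1/T)$.
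Take $T$ large.
\end{proof}

\subsection{Flattening}
By \eqref{avoid}, the closures of the sets $b(D)$ with $n(b)\ge1$ miss $\ell$, and their diameters tend to $0$.
Hence there is a compact neighborhood $N_*\subset D$ of $\ell$ such that every such $b(D)$ meeting $N_*$ is contained in $D$.
Pulling back, we obtain:
\begin{equation}
\label{nest}
\text{if }n(b)>n(b')\text{ and }b(D)\cap b'(N_*)\ne\emptyset,\text{ then }b(D)\subseteq b'(D).
\end{equation}

\begin{lemma}
\label{flatten}
Let $N\subseteq N_*$ be a compact neighborhood of $\ell$, let $e\in\{0,1\}$, and let $n\ge e$.
Suppose that $\eta:\Cb\to[0,1]$ is $(N,n-e)$-flat, equals $1$ on $N$, and vanishes outside $D$.
Given a Lipschitz function $\phi$, set
$$
u_b=\phi_b^-+(\osc_b\phi)\cdot\eta\circ h^{n(b)}\quad\text{on }b(D).
$$
Let $u(z)$ be the maximum of $\phi(z)$ and of all $u_b(z)$ with $z\in b(D)$ and $e\le n(b)\le n$.
Then $u$ is Lipschitz, $\nabla u=0$ almost everywhere on $h^{-i}(N)$ for $e\le i\le n$, and
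$$
\Ec(u)\le\Ec(\phi)+\Ec(\eta)\sum_{n(b)\ge e}(\osc_b\phi)^2.
$$
\end{lemma}

\begin{proof}
Only finitely many branches are involved, and $u_b=\phi_b^-\le\phi$ on the boundary of $b(D)$.
So $u$ is Lipschitz.
Two Lipschitz functions have the same gradient almost everywhere on the set where they are equal.
Thus $|\nabla u|^2\le|\nabla\phi|^2+\sum|\nabla u_b|^2$ almost everywhere, and conformal invariance gives the energy bound.

Let $e\le n(b')\le n$.
On $b'(N)$, we have $u\ge u_{b'}=\phi_{b'}^+\ge\phi$.
The gradient of $u$ vanishes almost everywhere on the set where $u$ equals the constant $\phi_{b'}^+$.
At any other point $z\in b'(N)$, we have $u(z)=u_b(z)>\phi_{b'}^+$ for some $b$.
Then $\phi_b^+>\phi_{b'}^+$, so $b(D)$ is not contained in $b'(D)$.
By \eqref{nest}, this forces $n(b)\le n(b')$.
Hence $h^{n(b)}(z)\in N_{n-e}$, and $\nabla\eta$ vanishes almost everywhere on that set.
So $\nabla u=\nabla u_b=0$ at almost all such points $z$.
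\end{proof}

Flattening requires a flat cutoff function $\eta$.
We produce one by the same operation.

\begin{proposition}
\label{cutoff}
There are a compact neighborhood $N\subseteq N_*$ of $\ell$ and a constant $M$ with the following property.
For every $n$, there is an $(N,n)$-flat function $\eta_n:\Cb\to[0,1]$ that equals $1$ on $N$, vanishes outside $D$, and has energy at most $M$.
\end{proposition}

\begin{proof}
The forward orbits of the tips of $\ell$ lie in $Q$, so they avoid $D'$.
Lemma \ref{log} gives functions $\phi_1,\dots,\phi_m$ supported in $N_*$, equal to $1$ near the respective tips, with $\Sigma(\phi_i)<1/(2m)$.
Let $\ell'$ be what remains of $\ell$ after removing the interiors of the sets $\{\phi_i=1\}$.
This is a compact subset of $W$.
Every $b(D)$ meets $J$, so only finitely many of these sets meet a small neighborhood of $\ell'$.
For $n(b)\ge1$, their closures miss $\ell'$.
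Hence there is a Lipschitz function $\phi_0:\Cb\to[0,1]$, supported in $N_*$ and equal to $1$ near $\ell'$, that vanishes on all $b(D)$ with $n(b)\ge1$.

The function $\phi=\max(\phi_0,\dots,\phi_m)$ equals $1$ on a compact neighborhood $N$ of $\ell$, and
$$
\Sigma(\phi)\le\sum_{i=0}^m\Sigma(\phi_i)\le\frac12.
$$
Set $\eta_0=\phi$.
For $n\ge1$, let $\eta_n$ be the function $u$ of Lemma \ref{flatten} with $e=1$ and $\eta=\eta_{n-1}$.
Since $\phi\le\eta_n\le1$, it equals $1$ on $N$, so it is $(N,n)$-flat.
It vanishes outside $D$, because $\phi_b^+>0$ implies that $b(D)$ meets $N_*$ and hence lies in $D$.
Finally,
$$
\Ec(\eta_n)\le\Ec(\phi)+\tfrac12\,\Ec(\eta_{n-1}),
$$
and by induction $\Ec(\eta_n)\le2\Ec(\phi)$.
\end{proof}

\subsection{The proofs of Propositions \ref{equi} and \ref{sep}}
The maps $\chi_j$ are univalent on $\Omega$ and fix three of its points.
So they form a normal family on $\Omega$, and all limits are univalent.

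\begin{proof}[Proof of Proposition \ref{equi}]
By normality, we may assume that $z\ne\infty$.
It suffices to find, for every $\eps>0$, a closed disk $A_1$ around $z$ that is $\eps$-separated from the complement $A_0$ of a small open disk around $z$.
Indeed, $\chi_j(A_0)$ contains two of the points $0,1,\infty$.
Lemma \ref{transfer} then bounds $\diam\chi_j(A_1)$ by a quantity tending to $0$ with $\eps$.

Suppose first that the closure of the orbit of $z$ misses $\ell$.
Choose $D\Subset D'$ disjoint from this orbit, and take $N$, $M$, $\eta_n$ from Proposition \ref{cutoff}.
Apply Lemma \ref{log} at $z$ with a number $\eps'$ so small that $\phi$ vanishes on $D$.
Then apply Lemma \ref{flatten} with $e=0$ and $\eta=\eta_n$.
The resulting function is $(N,n)$-flat, has energy at most $(1+M)\eps'$, and equals $1$ wherever $\phi=1$.
By \eqref{koebe}, it vanishes outside the disk of radius $(1+C)\eps'$ around $z$.
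As $\eps'$ is arbitrary, this settles the first case.

Otherwise, since $z\in X$, the orbit of $z$ accumulates on $\ell$.
Fix any $D$, and take $N$, $M$, $\eta_n$ as above.
The point $z$ is in the interior of $b(N)$ for infinitely many $b$.
Given $T$, choose branches $b_1,\dots,b_T$ among these, so that $b_1(D)$ is small and $b_{i+1}(D)\subset b_i(N)$.
Let $u_i$ be $\eta_n\circ h^{n(b_i)}$ on $b_i(D)$ and zero elsewhere, and set $u=(u_1+\dots+u_T)/T$.
The gradients of the $u_i$ are carried by the disjoint sets $b_i(D-N)$, so $\Ec(u)\le M/T$.
The function $u$ equals $1$ on $b_T(N)$ and vanishes outside $b_1(D)$.
By \eqref{avoid}, there is a compact neighborhood $N'\subseteq N$ of $\ell$, independent of $n$, such that $\overline{b_i(D)}$ misses $h^{-s}(N')$ for all $i$ and all $s<n(b_i)$.
Then $u$ is $(N',n)$-flat.
Take $T$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}]
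The classes are non-separating continua.
Since $\delta_b\to0$, they form an upper semicontinuous decomposition.
By Moore's theorem \cite{Mo}, the quotient is a topological sphere.
Let $q$ be the quotient map; it embeds $\Omega$ as an open set.
Given two classes, choose disjoint closed Jordan disks $K_0$, $K_1$ in the quotient whose interiors contain the respective classes and meet $q(\Omega)$.
The sets $A_i=q^{-1}(K_i)$ are continua and are neighborhoods of the two classes.
Each contains a disk in $\Omega$, so $\liminf\diam\chi_j(A_i)>0$.
By Lemma \ref{transfer}, it is enough to show that $A_0$ and $A_1$ are $M'$-separated for some $M'$.

Pull back a continuous function from the quotient to get a function $\theta$ on $\Cb$ that is constant on every star, with $\theta=-1$ on $A_0$ and $\theta=2$ on $A_1$.
Choose $D$ so thin that $\osc_b\theta<1/4$ for all $b$.
This is possible because, for any initial choice of $D$, only finitely many branches violate the inequality.
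Take a Lipschitz function $\phi$ with $|\phi-\theta|<1/4$.
Then $\osc_b\phi\le3/4$ for all $b$, and $\sum_b(\osc_b\phi)^2<\infty$ because $\sum_b\delta_b^2<\infty$.

Apply Lemma \ref{flatten} with $e=0$ and with $\eta=\eta_n$ from Proposition \ref{cutoff}.
We obtain $(N,n)$-flat functions $u$ whose energies are bounded independently of $n$.
They satisfy $\phi\le u\le\phi+3/4$, so $u\le0$ on $A_0$ and $u\ge1$ on $A_1$.
\end{proof}

This completes the proofs of Theorems \ref{typeC}, \ref{general} and \ref{precise}.

\end{document}
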